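\documentclass[11pt,authoryear]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\toL}{\xrightarrow{\;d\;}}
\newcommand{\Gam}{\mathrm{Gam}}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Latent mutations under selection: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ancestry of an allele observed $n_1$ times in a sample of size $n$ from a stationary two-allele Wright-Fisher diffusion with selection parameter $\alpha$. Fan and Wakeley gave limit theorems for its genealogy and its number of latent mutations as $n$, $|\alpha|$ or both tend to infinity. We give a short proof, based on splitting the ancestral events into two kinds. While the allele is rare, a change of clock makes the ancestral process equal to its limit with high probability. Once the allele is established, one It\^o identity controls the rest of the genealogy. One of the published statements has to be corrected. If $\alpha/n\to\ta\in(0,1)$, the number of latent mutations does not follow the Ewens distribution, because a binomial number of lineages, with parameters $n_1$ and $\ta$, survive the fast phase and share one ancient mutation. We prove the corrected statement, all the other limit theorems for constant population size, and the critical case $\ta=1$.
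\end{abstract}

\begin{keyword}
Recurrent mutation \sep selection \sep Ewens sampling formula \sep coalescent \sep random time change
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Copies of an allele that look identical in a sample need not have a single origin. The separate mutations which gave rise to them are called latent. For a rare neutral allele in a large sample, \citet{WakeleyEtAl2023} showed that the number of latent mutations is distributed as the number of alleles in the sampling formula of \citet{Ewens1972}. Earlier, \citet{JoyceAndTavare1995} had found that selection of fixed strength does not disturb the Ewens statistics of rare alleles, and \citet{SlatkinAndRannala1997} had obtained these statistics from a birth-death model. \citet{FanAndWakeley2024} allowed selection to grow with the sample size, and described a transition from Ewens behavior to a single ancient mutation. Their limit theorems are our subject.

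There are two alleles, $A_1$ and $A_2$, with fixed mutation parameters $\theta_1,\theta_2>0$. The selective advantage of $A_1$ is $\alpha\in\R$. The population is stationary, and a sample of size $n=n_1+n_2$ is found to contain $n_i\geq1$ copies of $A_i$. By reversibility, the frequency $p_t$ of $A_1$ at time $t$ in the past solves
\begin{equation}\label{eq:sde}
dp_t=\tfrac12\big[\theta_1(1-p_t)-\theta_2p_t+\alpha p_t(1-p_t)\big]dt+\sqrt{p_t(1-p_t)}\,dW_t ,
\end{equation}
and by Bayes' theorem $p_0$ has density proportional to
\begin{equation}\label{eq:post}
x^{n_1+\theta_1-1}(1-x)^{n_2+\theta_2-1}e^{\alpha x},\qquad 0<x<1 .
\end{equation}
Given $p$, the $A_1$ lineages follow the structured coalescent of \citet{KaplanEtAl1988} and \citet{BartonEtAl2004}. When $k$ of them remain, one is lost by
\begin{equation}\label{eq:rates}
\text{coalescence at rate }\ \binom k2\frac1{p_t},\qquad\text{or latent mutation at rate }\ \frac{k\theta_1}{2}\,\frac{1-p_t}{p_t}.
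\end{equation}
Equations \eqref{eq:sde}--\eqref{eq:rates} define the model of \citet{FanAndWakeley2024}, and we use none of their results about it. Let $N_t$ be the number of lineages remaining at time $t$, and $L_t$ the number of latent mutations up to time $t$. Let $\tau_1<\dots<\tau_{n_1}$ be the event times, with $\tau_0=0$, and let $K_1=L_\infty$. The quantities $K_2$ and $s_1<\dots<s_{n_2}$ for $A_2$ are defined by exchanging the alleles.

We keep $n_1$ fixed and take limits along sequences of parameters in three scenarios: (i) $|\alpha|\to\infty$ with $n_2$ fixed, (ii) $n_2\to\infty$ with $\alpha$ fixed, and (iii) $n_2\to\infty$ with $\alpha/n_2\to\ta\in\R$. Let $\xi_1,\xi_2,\ldots$ be independent Bernoulli variables with
\[
\P(\xi_k=1)=\frac{\theta_1}{\theta_1+k-1},
\]
so that $\xi_1+\dots+\xi_{n_1}$ has the Ewens distribution. The main result of \citet{FanAndWakeley2024} describes the genealogy in scenario (iii). It asserts in particular that $K_1$ has the Ewens limit if $\ta<1$, and that $K_1\to1$ if $\ta>1$.

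This result cannot be proved exactly as stated, because their Theorem~4 fails for $0<\ta<1$. (Theorem numbers refer to the arXiv version.) The correct limit, for every $\ta\in\R$, is
\begin{equation}\label{eq:main}
K_1\toL 1+\sum_{k=\max(M,1)+1}^{n_1}\xi_k,\qquad M\sim\mathrm{Binomial}\big(n_1,\ \min\{\max(\ta,0),1\}\big),
\end{equation}
with $M$ independent of the $\xi_k$. This is the Ewens distribution for $\ta\leq0$, and it equals $1$ for $\ta\geq1$. We prove everything else in their Theorems 1--6 at full strength. Our Theorem~\ref{T:one} contains their Theorems 1 and 2. Theorem~\ref{T:fast} contains their Theorem~3 and the case $\ta\le0$ of their Theorem~4, and Theorem~\ref{T:corr} replaces the other case. Theorem~\ref{T:slow} contains their Theorems 5 and 6 and adds $\ta=1$, which they left open.

The proof starts from the identity $1/p=(1-p)/p+1$, which splits \eqref{eq:rates} into two simpler processes. Several of its ingredients have a history. That the ratio of the two rates in \eqref{eq:rates} hardly depends on a small frequency, and so yields the Ewens formula, was used by \citet{PenningsAndHermisson2006}. The branching diffusion limit for rare alleles goes back at least to \citet{EthierAndNagylaki1988}, and \citet{FaveroAndJenkins2024} extended scenario (i) to many alleles. Time changes and comparisons relating Wright-Fisher diffusions to squared Bessel processes are well known; see \citet{Pal2013} and \citet{Jenkins2024}. What we add is a choice of clock under which the singular part of the genealogical rates is \emph{exactly} that of the limit, so that no limit of singular integrals has to be taken.

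\section{Posterior population frequencies}\label{sec:freqs}

We need two facts about \eqref{eq:post}. Write $\Gam(a,b)$ for the gamma distribution with shape $a$ and rate $b$.

\begin{lemma}[Initial frequency]\label{L:init}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that, for a scale factor $c$,
\begin{equation}\label{eq:scale}
c\to\infty,\qquad \alpha/c\to\beta\in\R,\qquad (n_2-\alpha)/c\to b\in(0,\infty).
\end{equation}
Then the law of $cp_0$ converges to $\Gam(n_1+\theta_1,b)$ in total variation.
\item[(ii)] Suppose that $\alpha\to\infty$ and $n_2/\alpha\to\kappa\in[0,1]$. Then $\alpha p_0\to\infty$ in probability.
\end{itemize}
\end{lemma}

Each part takes a few lines, which are given in \ref{sec:proofs}.

\section{Conditional genealogy in a random background}\label{sec:bes}

Put $\lambda_k=k(\theta_1+k-1)/2$. The rates \eqref{eq:rates} are the sums of the rates of the following two kinds of event.
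\begin{itemize}
\item \emph{Ewens events} occur at rate $\lambda_k(1-p_t)/p_t$. Such an event is a mutation if $\xi_k=1$ and a coalescence otherwise. The $\xi_k$ are independent of $p$ and of all event times.
\item \emph{Kingman events} occur at rate $\binom k2$, and are always coalescences.
\end{itemize}
The Ewens events therefore run on the clock
\[
H_t=\int_0^t\frac{1-p_s}{p_s}\,ds .
\]
The singularity at $p=0$ causes no ambiguity. By It\^o's formula, $\log p_t-\log p_0$ is the sum of $(\theta_1-1)H_t/2$, a local martingale with quadratic variation $H_t$, and a term with bounded derivative. So $p$ cannot reach $0$ in finite time unless $H$ diverges, and then all lineages are lost beforehand. Also $H_\infty=\infty$ by recurrence, so every $\tau_i$ is finite.

The limit for a rare allele is the process $(Z,\tN,\tL)$ in which
\begin{equation}\label{eq:Z}
dZ_r=\tfrac12(\theta_1+\beta Z_r)\,dr+\sqrt{Z_r}\,dB_r,\qquad Z_0\sim\Gam(n_1+\theta_1,b),
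\end{equation}
and $(\tN,\tL)$ starts at $(n_1,0)$ and has only Ewens events, at rate $\lambda_k/Z_r$. Call the event times $\ttau_1,\dots,\ttau_{n_1}$, with the value $\infty$ for an event that never occurs. As above, no lineage remains if and when $Z$ reaches $0$. Equation \eqref{eq:Z} has a pathwise unique solution by the Yamada-Watanabe theorem, since its drift is Lipschitz and its diffusion coefficient is $\frac12$-H\"older \citep[Proposition 5.2.13]{KaratzasAndShreve1991}.

Let $\gamma$ be the inverse of the function $t\mapsto c\int_0^t(1-p_s)\,ds$. This function is unbounded by recurrence, and strictly increasing because $p$ cannot rest at $1$. Below, ``with high probability'' means with probability tending to $1$.

\begin{prop}[The fast phase]\label{P:fast}
Assume \eqref{eq:scale}. There are constants $T_c\to\infty$ and a coupling with the following properties.
\begin{itemize}
\item[(i)] With high probability,
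\begin{equation}\label{eq:equal}
\big(cp_{\gamma(r)},\,N_{\gamma(r)},\,L_{\gamma(r)}\big)=\big(Z_r,\,\tN_r,\,\tL_r\big)\qquad\text{for all }r\leq T_c .
\end{equation}
\item[(ii)] In probability, $\sup_{r\leq T}|c\gamma(r)-r|\to0$ for each fixed $T$, and $(c\tau_i,cp_{\tau_i})\to(\ttau_i,Z_{\ttau_i})$ on the event $\{\ttau_i<\infty\}$.
\item[(iii)] If $\beta\leq0$, then all the $\ttau_i$ are finite almost surely, and $K_1\toL\xi_1+\dots+\xi_{n_1}$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $T,m>0$ and take $c>m$. Let $Y_r=cp_{\gamma(r)}$ and $\sigma=T\wedge\inf\{r:Y_r\geq m\}$. By L\'evy's characterization, $B_r=\int_0^{\gamma(r)}\sqrt{c(1-p_s)}\,dW_s$ is a Brownian motion. For $r<\sigma$ we have $\gamma'(r)=1/(c-Y_r)$, and \eqref{eq:sde} becomes
\[
dY_r=\tfrac12\big(\theta_1+\beta Y_r+\delta_rY_r\big)dr+\sqrt{Y_r}\,dB_r,\qquad \delta_r=\frac\alpha c-\beta-\frac{\theta_2}{c-Y_r}.
\]
Here $|\delta_r|\leq\varepsilon_c:=|\alpha/c-\beta|+\theta_2/(c-m)\to0$. Girsanov's theorem removes $\delta$ by means of the density
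\[
G=\exp\Big(-\frac12\int_0^\sigma\delta_r\sqrt{Y_r}\,dB_r-\frac18\int_0^\sigma\delta_r^2Y_r\,dr\Big),
\]
which leaves the law of $Y_0$ unchanged. Since $\E G=1$ and $\E G^2\leq e^{\varepsilon_c^2mT/4}$, we have $\E|G-1|\to0$. By Lemma~\ref{L:init}(i) and uniqueness for \eqref{eq:Z}, we can thus couple $Y$ and $Z$ to agree up to time $\sigma$ with high probability.

On the new clock, Ewens events have rate
\[
\lambda_k\,\frac{c-Y_r}{Y_r}\,\gamma'(r)=\frac{\lambda_k}{Y_r},
\]
which is exactly their rate in the limit process. Kingman events have rate at most $\binom{n_1}2/(c-m)$, so with high probability none occurs before $\sigma$. Hence the two sides of \eqref{eq:equal}, as processes on $[0,T]$, are within total variation distance $\P(\max_{r\leq T}Z_r\geq m)+o(1)$. As $m$ is arbitrary, this distance tends to $0$ for each fixed $T$, and therefore also for some $T=T_c\to\infty$. A maximal coupling, built conditionally on one fixed copy of $(Z,\tN,\tL)$, gives (i).

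With high probability $c\gamma'(r)=1/(1-Z_r/c)$ on $[0,T]$, and this tends to $1$ uniformly. On $\{\ttau_i\leq T_c\}$, \eqref{eq:equal} gives $\tau_i=\gamma(\ttau_i)$ and $cp_{\tau_i}=Z_{\ttau_i}$. This proves (ii).

If $\beta\leq0$ then $\E Z_r\leq\E Z_0+\theta_1r/2$, so $\liminf_{T\to\infty}T^{-2}\int_T^{2T}Z_r\,dr<\infty$ almost surely by Fatou's lemma. By Cauchy-Schwarz, $\int_T^{2T}dr/Z_r\geq T^2/\int_T^{2T}Z_r\,dr$. Hence $\int^\infty dr/Z_r$ diverges, and all $n_1$ events occur. So $\tL_\infty=\xi_1+\dots+\xi_{n_1}$, and (iii) follows from (i).
\end{proof}

The second proposition concerns a favored allele whose frequency is well above $1/\alpha$. It allows a general initial state, so that we can also apply it at the end of the fast phase.

\begin{prop}[The slow phase]\label{P:slow}
Let $\alpha\to\infty$. Start with a fixed number $k\geq1$ of lineages, and with any initial frequency such that $\alpha p_0\to\infty$ in probability.
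\begin{itemize}
\item[(i)] For $0<S<T<\infty$, $\sup_{t\in[S,T]}(1-p_t)\to0$ in probability. If $p_0\to1$ in probability, one may take $S=0$.
\item[(ii)] There is a coupling in which, with high probability, the first $k-1$ events are the mergers of a Kingman coalescent with $k$ leaves. In that case there is exactly one latent mutation.
\item[(iii)] $\tau_k/\alpha$ converges in distribution to an exponential variable with mean $2/(\theta_1\theta_2)$, and $\min_{t\leq\tau_k}\alpha p_t\to\infty$ in probability.
\end{itemize}
\end{prop}

\begin{proof}
We first show that $p$ does not fall back. Let $\mathcal A$ be the generator of \eqref{eq:sde}, and let $f(x)=e^u$ with $u=\alpha(1-x)/2$. Then
\[
\mathcal Af(x)=\frac\alpha4\,e^u\big[x(\theta_2-u)-\theta_1(1-x)\big]\leq\alpha e^{\theta_2},
\]
because $\theta_2-u\leq e^{\theta_2-u}$. Optional stopping gives, for $0\le y<x\leq1$,
\begin{equation}\label{eq:max}
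\P_x\Big(\min_{s\leq T}p_s\leq y\Big)\leq\frac{f(x)+\alpha e^{\theta_2}T}{f(y)}
=e^{-\alpha(x-y)/2}+\alpha Te^{\theta_2-\alpha(1-y)/2}.
\end{equation}

Next we show that
\begin{equation}\label{eq:H}
H_{\alpha t}\to\theta_2t\quad\text{in probability, for each fixed }t>0.
\end{equation}
Condition on $p_0=x$ and put $\varepsilon=4/(\alpha x)$. Let $\sigma=\alpha t\wedge\inf\{s:p_s\leq x/2\}$. By \eqref{eq:max},
\begin{equation}\label{eq:sigma}
\P_x(\sigma<\alpha t)\leq e^{-1/\varepsilon}+\alpha^2te^{\theta_2-\alpha/4}.
\end{equation}
It\^o's formula for $U_s=2/(\alpha p_s)$ reads
\begin{equation}\label{eq:ito}
H_\sigma-\frac{\theta_2\sigma}{\alpha}=U_0-U_\sigma+\int_0^\sigma\Big[\frac{\theta_2}\alpha+\Big(1-\frac{\theta_1}2\Big)U_s\Big]dH_s-\int_0^\sigma U_s\sqrt{\frac{1-p_s}{p_s}}\,dW_s .
\end{equation}
On $[0,\sigma]$ both $U_s$ and $1/\alpha$ lie in $(0,\varepsilon]$. In particular the last integral has second moment at most $\varepsilon^2\E_xH_\sigma$, which is finite. So, with $C=2+\theta_1+\theta_2$,
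\[
\E_x\big|H_\sigma-\theta_2\sigma/\alpha\big|\leq C\varepsilon\,(1+\E_xH_\sigma).
\]
If $C\varepsilon\leq\frac12$, this forces $1+\E_xH_\sigma\leq2(1+\theta_2t)$, and the right side is then at most $2C(1+\theta_2t)\varepsilon$. Since $4/(\alpha p_0)\to0$ in probability, this bound and \eqref{eq:sigma} prove \eqref{eq:H}. As $H$ is nondecreasing, it follows that $H_S\to0$ in probability for any finite random time $S$ whose law is fixed.

For (i), note that $\int_0^S(1-p_s)\,ds\leq H_S\to0$. Thus for each $\delta\in(0,\frac12)$, with high probability $p$ visits $[1-\delta,1]$ by time $S$. By \eqref{eq:max} and the strong Markov property, with high probability it then stays above $1-2\delta$ for a further time $T$. If $p_0\to1$, the visit takes place at time $0$.

For (ii) and (iii), let $D$ count the lineages of a Kingman coalescent with $k$ leaves, and let $\rho$ be its height. Let $V$ be a standard exponential variable, with $p$, $D$ and $V$ independent. We may construct $N$ to equal $D$ until the first Ewens event, which occurs when $\int_0^{\,\cdot}\lambda_{D_s}dH_s$ reaches $V$. Call that time $\eta$. Since $D_s=1$ for $s\geq\rho$ and $\lambda_1=\theta_1/2$,
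\[
0\leq\int_0^{\alpha t}\lambda_{D_s}\,dH_s-\frac{\theta_1}2H_{\alpha t}\leq\lambda_kH_\rho\to0 .
\]
So \eqref{eq:H} gives $\eta/\alpha\to2V/(\theta_1\theta_2)$ in probability. With high probability, then, $\eta>\rho$, so that this event is a mutation on the last lineage and $\tau_k=\eta$. Finally, $\tau_k/\alpha$ is tight, so \eqref{eq:sigma} shows that $\min_{t\leq\tau_k}p_t\geq p_0/2$ with high probability.
\end{proof}

\subsection{Scenario (i): large selection parameter, fixed sample}

By symmetry it is enough to let $\alpha\to+\infty$. Allele $A_2$ is then in the fast phase, and $A_1$ is in the slow phase.

\begin{thm}\label{T:one}
Fix $n_1$ and $n_2$, and let $\alpha\to\infty$. Then
\begin{itemize}
\item[(i)] $\sup_{t\leq T}(1-p_t)\to0$ in probability for every $T<\infty$;
\item[(ii)] $(K_1,K_2,s_{n_2})\toL(1,\zeta_1+\dots+\zeta_{n_2},0)$, where the $\zeta_k$ are independent Bernoulli variables with means $\theta_2/(\theta_2+k-1)$;
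\item[(iii)] $\tau_{n_1-1}$ converges in distribution to the height of a Kingman coalescent with $n_1$ leaves;
\item[(iv)] $\tau_{n_1}/\alpha$ converges in distribution to an exponential variable with mean $2/(\theta_1\theta_2)$.
\end{itemize}
\end{thm}

\begin{proof}
With the alleles exchanged, \eqref{eq:scale} holds for $c=\alpha$, $\beta=-1$ and $b=1$. Lemma~\ref{L:init}(i) gives $p_0\to1$, and Proposition~\ref{P:fast} gives the limits of $K_2$ and $s_{n_2}$. The rest is Proposition~\ref{P:slow}.
\end{proof}

Part (iii) sharpens the bound of \citet{FanAndWakeley2024} by a coalescent with $n_1+n_2$ leaves.

\subsection{Scenario (ii): fixed selection parameter, large sample}

Here $\alpha/n_2\to0$. Scenario (iii) asks only that $\alpha/n_2$ converge, so this is the case $\ta=0$ of Theorem~\ref{T:fast} below.

\subsection{Scenario (iii): large selection parameter, large sample}

Throughout this subsection $n_2\to\infty$ and $\alpha/n_2\to\ta$. Since $n_2/n\to1$, either $n$ or $n_2$ may be used for rescaling.

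\subsubsection{The case \texorpdfstring{$\ta<1$}{below the threshold}}

Now \eqref{eq:scale} holds with $c=n$, $\beta=\ta$ and $b=1-\ta$, and we use these values in \eqref{eq:Z}.

\begin{thm}[Rescaled genealogy]\label{T:fast}
Suppose $\ta<1$.
\begin{itemize}
\item[(i)] The process $(np_{t/n},N_{t/n},L_{t/n})_{t\geq0}$ converges in distribution to $(Z,\tN,\tL)$ in the Skorohod space $D(\R_+,\R_+\times\Z_+\times\Z_+)$.
\item[(ii)] If $\ta\leq0$, then $(n\tau_i,np_{\tau_i})_{i=1}^{n_1}\toL(\ttau_i,Z_{\ttau_i})_{i=1}^{n_1}$ in $\R^{2n_1}$, and $K_1\toL\xi_1+\dots+\xi_{n_1}$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{P:fast}, the time change $r\mapsto n\gamma(r)$ tends to the identity locally uniformly in probability, and with high probability it carries the rescaled process exactly onto its limit on $[0,T_n]$. This is convergence in probability in the Skorohod topology. Part (ii) is Proposition~\ref{P:fast}(ii)--(iii).
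\end{proof}

Part (ii) does not extend to $0<\ta<1$. There $Z$ can grow exponentially, so that $\int_0^\infty dr/Z_r$ is finite and some lineages survive. The next lemma counts them, and is needed only for this correction. Define
\begin{equation}\label{eq:v}
v_t=\Big(1+\frac{1-\ta}2\int_0^te^{-\ta s/2}ds\Big)^{-1},\qquad b_t=v_t-\ta=(1-\ta)e^{-\ta t/2}v_t .
\end{equation}
Note that $b_t>0$ and that $v_t\to\max(\ta,0)$ as $t\to\infty$.

\begin{lemma}[Law of the limit]\label{L:law}
Suppose $\ta<1$. The times $\ttau_1,\dots,\ttau_{n_1}$ are distributed as the order statistics of $n_1$ independent $(0,\infty]$-valued variables, each of which exceeds $t$ with probability $v_t$. Given $\tN_t=k$, the variable $Z_t$ has law $\Gam(k+\theta_1,b_t)$.
\end{lemma}

The proof is a direct computation, given in \ref{sec:proofs}. Independent node heights also describe Poisson samples from a Feller diffusion \citep{BurdenAndGriffiths2026}, and the lemma is an analogue with immigration.

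\begin{thm}[Surviving lineages]\label{T:corr}
Suppose $0<\ta<1$. Then $M=\tN_\infty$ is $\mathrm{Binomial}(n_1,\ta)$ and independent of the $\xi_k$. Moreover,
\begin{itemize}
\item[(i)] $(n\tau_i,np_{\tau_i})_{i=1}^{n_1}\toL(\ttau_i,Z_{\ttau_i})_{i=1}^{n_1}$ in $[0,\infty]^{2n_1}$, with the convention $Z_\infty=\infty$;
\item[(ii)] $K_1\toL1+\sum_{k=\max(M,1)+1}^{n_1}\xi_k$.
\end{itemize}
\end{thm}

\begin{proof}
The law of $M$ is given by Lemma~\ref{L:law}, and the $\xi_k$ are independent of the event times. Since $b_t\to0$, the lemma also shows that $Z_t\to\infty$ in probability. Let $S=\gamma(T_n)$, a stopping time with $nS\geq T_n$. By Proposition~\ref{P:fast}(i), with high probability
\[
N_S=M,\qquad L_S=\sum_{k=M+1}^{n_1}\xi_k,\qquad np_S=Z_{T_n}.
\]
Thus $\alpha p_S\to\infty$ in probability. Restart the process at $S$, and apply Proposition~\ref{P:slow} given $N_S=k$, for each $k\geq1$. It shows that $K_1=L_S+\mathbf 1_{\{N_S\geq1\}}$ with high probability, which is (ii) because $\xi_1=1$. It also shows that $np_{\tau_i}\to\infty$ for the events after $S$, and these have $n\tau_i\geq T_n\to\infty$. The events with $\ttau_i<\infty$ are covered by Proposition~\ref{P:fast}(ii). This proves (i).
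\end{proof}

\begin{remark}
For $n_1=2$, Theorem~\ref{T:corr} gives
\[
\P(K_1=2)\to(1-\ta^2)\,\frac{\theta_1}{\theta_1+1},
\]
whereas the Ewens value is $\theta_1/(\theta_1+1)$. The proof of Theorem~4 in \citet{FanAndWakeley2024} deduces $p_{\tau_i}\to0$ from convergence of the rescaled process, and this step requires $\ttau_i<\infty$. When $\theta_1=2$, the failure of that requirement can be checked without Lemma~\ref{L:law}. In that case $1/Z_t+\frac{\ta}2\int_0^tdr/Z_r$ is a positive local martingale, so $\E\int_0^\infty dr/Z_r\leq(2/\ta)\,\E[1/Z_0]<\infty$ and $\P(\ttau_1=\infty)>0$.
\end{remark}

\subsubsection{The case \texorpdfstring{$\ta\geq1$}{at or above the threshold}}

In this case the slow phase begins at once.

\begin{thm}[A single ancient mutation]\label{T:slow}
Suppose $\ta\geq1$. Then
\begin{itemize}
\item[(i)] $\sup_{t\in[S,T]}(1-p_t)\to0$ in probability for $0<S<T<\infty$;
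\item[(ii)] on every interval $[0,T]$, $(N,L)$ converges in total variation to $(D,0)$, where $D$ starts at $n_1$ and jumps from $k$ to $k-1$ at rate $\binom k2$;
\item[(iii)] $K_1\to1$ in probability;
\item[(iv)] $\tau_{n_1}/n$ converges in distribution to an exponential variable with mean $2\ta/(\theta_1\theta_2)$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{L:init}(ii), Proposition~\ref{P:slow} applies with $k=n_1$. It remains only to note that $\alpha/n\to\ta$, and that $\tau_{n_1}>T$ with high probability.
\end{proof}

Theorems \ref{T:fast}--\ref{T:slow} together prove \eqref{eq:main}.

\section{Discussion}

All three scenarios have been reduced to two propositions. The first rests on a time change and a bounded change of drift. It replaces the tightness argument, the identification of a martingale problem and the induction over jump times in \citet{FanAndWakeley2024}. The second rests on It\^o's formula for $e^{\alpha(1-p)/2}$ and for $1/p$. It replaces their comparison argument and their use of the ergodic theorem. The latter involves the stationary mean of $(1-p)/p$, which is infinite for $\theta_1\leq1$, while \eqref{eq:ito} holds for every $\theta_1>0$. Neither Laplace's method nor hypergeometric asymptotics is needed.

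The correction leaves the conclusions for neutral and deleterious alleles intact. For favored alleles it shows that the limiting law of $K_1$ varies continuously with $\ta$. Each lineage survives the fast phase with probability $\ta\in(0,1)$, and the survivors trace back to one mutation from the time when $A_1$ was common. The Ewens distribution and the single ancient mutation are the two ends of this family.

We have not treated time-varying population size or the ancestral selection graph, both of which \citet{FanAndWakeley2024} also discuss. It would be interesting to know what replaces the survival probability $\ta$ when the population is not stationary.

\appendix

\section{Proofs of Lemma \ref{L:init} and Lemma \ref{L:law}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{L:init}]
Let $a=n_1+\theta_1$. By \eqref{eq:post}, the density of $cp_0$ is proportional to
\[
f_c(y)=y^{a-1}(1-y/c)^{n_2+\theta_2-1}e^{\alpha y/c}\,\mathbf 1_{\{0<y<c\}} .
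\]
Under \eqref{eq:scale}, $f_c(y)\to y^{a-1}e^{-by}$. For large $c$ we also have $f_c(y)\leq y^{a-1}e^{-(n_2-1-\alpha)y/c}\leq y^{a-1}e^{-by/2}$. Dominated convergence gives convergence in $L^1$, and (i) follows.

For (ii), take $c=\alpha$. Then $f_c(y)\leq y^{a-1}e^y$, so $\int_0^mf_c$ stays bounded for each $m$. On the other hand $f_c(y)\to y^{a-1}e^{(1-\kappa)y}$, so $\int_0^\infty f_c\to\infty$ by Fatou's lemma. Hence $\P(\alpha p_0\leq m)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:law}]
Let $g_{k,t}$ be the density of $\Gam(k+\theta_1,b_t)$, and note from \eqref{eq:v} that $v'=b'=-vb/2$. Start the limit process at time $s$ with $k\geq0$ lineages and with $Z_s$ of density $g_{k,s}$. Let $\eta$ be the time of the next event. We claim that
\begin{equation}\label{eq:killed}
\P(\eta>t,\ Z_t\in dz)=(v_t/v_s)^k\,g_{k,t}(z)\,dz,\qquad t\geq s .
\end{equation}

Fix $t$ and a value $w_t>0$, and solve $w'=w(w-\ta)/2$ on $[s,t]$. In reversed time this is a logistic equation, so $w$ stays positive and finite. For $F_u(z)=z^ke^{-w_uz}$, differentiation gives
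\[
\Big(\partial_u+\frac z2\,\partial_z^2+\frac{\theta_1+\ta z}2\,\partial_z-\frac{\lambda_k}z\Big)F_u=h_uF_u,\qquad h_u=\frac{k\ta}2-\Big(k+\frac{\theta_1}2\Big)w_u .
\]
As $F$ and $h$ are bounded, It\^o's formula shows that $\psi(u)=\E[F_u(Z_u);\,\eta>u]$ solves $\psi'=h\psi$. The function $\widehat\psi(u)=(v_u/v_s)^k\int F_u\,g_{k,u}\,dz$ is a constant multiple of $v^kb^{k+\theta_1}(b+w)^{-2k-\theta_1}$. Using $(b+w)'=(b+w)(w-v)/2$ and $v-b=\ta$, its logarithmic derivative is
\[
-\frac{kb}2-\frac{(k+\theta_1)v}2-\frac{(2k+\theta_1)(w-v)}2=h .
\]
Since $\psi(s)=\widehat\psi(s)$, we get $\psi(t)=\widehat\psi(t)$ for every choice of $w_t$. So the two sides of \eqref{eq:killed}, multiplied by $z^k$, have the same Laplace transform. For $k\geq1$ neither side charges $z=0$, and \eqref{eq:killed} follows.

For $k\geq1$, multiply \eqref{eq:killed} by the event rate $\lambda_k/z$, and use $\lambda_kg_{k,t}(z)/z=\frac12kb_t\,g_{k-1,t}(z)$. This gives
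\[
\P(\eta\in dt,\ Z_\eta\in dz)=\frac{kb_t}2\,(v_t/v_s)^k\,dt\;g_{k-1,t}(z)\,dz .
\]
Thus, given $\eta=t$, the process restarts from a state of the same form with $k-1$ lineages. By the strong Markov property and induction, $\tN$ is a death process with rate $b_t/2=-v_t'/v_t$ per lineage, and given its history up to time $t$, $Z_t$ has density $g_{\tN_t,t}$. Since $v_0=1$, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barton et~al.(2004)]{BartonEtAl2004}
Barton, N.H., Etheridge, A.M., Sturm, A.K., 2004. Coalescence in a random background. Ann. Appl. Probab. 14, 754--785.

\bibitem[Burden and Griffiths(2026)]{BurdenAndGriffiths2026}
Burden, C.J., Griffiths, R.C., 2026. The Feller diffusion as the limit of a coalescent point process. arXiv:2601.03599.

\bibitem[Ethier and Nagylaki(1988)]{EthierAndNagylaki1988}
Ethier, S.N., Nagylaki, T., 1988. Diffusion approximations of Markov chains with two time scales and applications to population genetics, II. Adv. Appl. Probab. 20, 525--545.

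\bibitem[Ewens(1972)]{Ewens1972}
Ewens, W.J., 1972. The sampling theory of selectively neutral alleles. Theor. Popul. Biol. 3, 87--112.

\bibitem[Fan and Wakeley(2024)]{FanAndWakeley2024}
Fan, W.-T., Wakeley, J., 2024. Latent mutations in the ancestries of alleles under selection. Theor. Popul. Biol. 158, 1--20. arXiv:2306.08142.

\bibitem[Favero and Jenkins(2024)]{FaveroAndJenkins2024}
Favero, M., Jenkins, P.A., 2024. Sampling probabilities, diffusions, ancestral graphs, and duality under strong selection. arXiv:2312.17406.

\bibitem[Jenkins(2024)]{Jenkins2024}
Jenkins, P.A., 2024. The mutual arrangement of Wright-Fisher diffusion path measures and its impact on parameter estimation. arXiv:2410.15955.

\bibitem[Joyce and Tavar\'e(1995)]{JoyceAndTavare1995}
Joyce, P., Tavar\'e, S., 1995. The distribution of rare alleles. J. Math. Biol. 33, 602--618.

\bibitem[Kaplan et~al.(1988)]{KaplanEtAl1988}
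Kaplan, N.L., Darden, T., Hudson, R.R., 1988. The coalescent process in models with selection. Genetics 120, 819--829.

\bibitem[Karatzas and Shreve(1991)]{KaratzasAndShreve1991}
Karatzas, I., Shreve, S.E., 1991. Brownian Motion and Stochastic Calculus, 2nd ed. Springer, New York.

\bibitem[Pal(2013)]{Pal2013}
Pal, S., 2013. Wright-Fisher diffusion with negative mutation rates. Ann. Probab. 41, 503--526.

\bibitem[Pennings and Hermisson(2006)]{PenningsAndHermisson2006}
Pennings, P.S., Hermisson, J., 2006. Soft sweeps II: molecular population genetics of adaptation from recurrent mutation or migration. Mol. Biol. Evol. 23, 1076--1084.

\bibitem[Slatkin and Rannala(1997)]{SlatkinAndRannala1997}
Slatkin, M., Rannala, B., 1997. The sampling distribution of disease-associated alleles. Genetics 147, 1855--1861.

\bibitem[Wakeley et~al.(2023)]{WakeleyEtAl2023}
Wakeley, J., Fan, W.-T., Koch, E., Sunyaev, S., 2023. Recurrent mutation in the ancestry of a rare variant. Genetics 224, iyad049.

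\end{thebibliography}

\end{document}
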